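\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}

\begin{document}
\title[Parameters of $F$-coherent rings]
{Systems of parameters of $F$-coherent rings via a comparison of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimomoto proved that if the perfect closure of a reduced local quotient of a Gorenstein ring is coherent, then it is a balanced big Cohen-Macaulay algebra. We give an elementary proof, valid for every Noetherian local ring of positive characteristic. In dimension $d$, the $q$-th power of a non-trivial relation on parameters would generate a module of length at least $q^{d}$ inside a Koszul homology module of length $O(q^{d-1})$.
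\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative with identity. A ring is \textit{coherent} when all of its finitely generated ideals are finitely presented. Following Shimomoto~\cite{Sh}, a Noetherian ring $R$ of characteristic $p>0$ is \textit{$F$-coherent} when its perfect closure $R^{\infty}$ is coherent. The main theorem of that paper (\cite{Sh}, Theorem 3.10) concerns a reduced $F$-coherent local ring $R$ which is a quotient of a Gorenstein local ring. It asserts that all systems of parameters of $R$ are $R^{\infty}$-regular.

Its proof has two substantial inputs. The first is a non-nilpotent element $c$ that annihilates the failure of regularity for all Frobenius powers of the parameters at once (\cite{BH}, Corollary 8.1.4). This comes from local duality and the theory of annihilators of local cohomology, and it is the reason for the Gorenstein hypothesis. The second is a discrete valuation with prescribed center, extended to a perfect closure, which shows that the roots $c^{1/p^e}$ cannot all lie in a finitely generated proper ideal. Asgharzadeh and Bhattacharyya (\cite{AB}, Lemma 3.1) treat excellent domains along the same lines, with the colon-capturing theorem of tight closure theory as the first input. This suggests the following problem.

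\begin{Problem}
Can the regularity of parameters be deduced from coherence directly, with neither a uniform annihilator nor a valuation?
\end{Problem}

We do this in Theorem~\ref{main} by estimating the length of one cyclic module from above and from below. Each estimate follows from a filtration and is proved in full. We need only the formal properties of Koszul homology and coherent rings, and the degree of the Hilbert-Samuel polynomial. No completion, structure theorem, local cohomology or tight closure is used, and $R$ may be any $F$-coherent local ring. We claim no priority for this generality: Asgharzadeh (\cite{As2}, Section 5) weakens the hypotheses of several results of~\cite{Sh}. We know that section only from the summary in the introduction of~\cite{As2}, so our comparison of proofs is with~\cite{Sh} and~\cite{AB}.

Both estimates have a history. The upper one is a case of the bounds of Roberts~\cite{Ro} and Hochster and Huneke~\cite{HH2} for the homology of Frobenius powers of a complex, which also underlie the lim Cohen-Macaulay sequences of Bhatt, Hochster and Ma~\cite{BHM}. The lower one is a variant of an inequality of Kunz~\cite{Ku}, and we derive it from a standard filtration in Hilbert-Kunz theory (\cite{WY}, Lemma 4.2). The idea that lengths of order less than $q^{d}$ are negligible occurs in the length criterion for tight closure (\cite{HH1}, Theorem 8.17) and in Faltings' normalized length~\cite{Fa}. Our contribution is the observation that coherence puts these two estimates in direct conflict.

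\section{Preliminaries on perfect closures and Koszul homology}

Let $(R,\fm)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$. The letters $q$, $Q$, $s$ denote powers of $p$, and $\ell$ denotes length over $R$. The ideal $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$. For a sequence or vector $z$, we write $z^{q}$ for its entrywise $q$-th power. Since the Hilbert-Samuel polynomial has degree $d$ (\cite{Mat}, Theorem 13.4), there is a real number $\varepsilon>0$ such that $\ell(R/\fm^{n}) \ge \varepsilon n^{d}$ for all $n \ge 1$.

The \textit{perfect closure} of $R$ is $R^{\infty}=\bigcup_{q}(R_{\mathrm{red}})^{1/q}$. It has a unique maximal ideal, which contains $\fm R^{\infty}$. The map $a \mapsto a^{q}$ is an automorphism of $R^{\infty}$ and carries each ideal $J$ onto $J^{[q]}$.

For a sequence $\by=y_{1},\ldots,y_{n}$ in any ring and a module $M$, the \textit{Koszul complex} $K(\by;M)$ has $M^{\oplus\binom{n}{i}}$ in degree $i$, and its differentials are matrices with entries $0$ and $\pm y_{j}$. Its homology $H_{i}(\by;M)$ is killed by the ideal $(\by)$. We use the usual long exact sequences attached to a short exact sequence of modules and to the adjunction of an element to $\by$ (\cite{BH}, Section 1.6). By the former, if $M$ has a finite filtration, the length of $H_{i}(\by;M)$ is at most the sum of the corresponding lengths for the factors.

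Over a coherent ring $A$, kernels and cokernels of maps of finitely presented modules are finitely presented (\cite{Glaz}, Corollary 2.2.2 and Theorem 2.3.2). Thus $H_{i}(\by;A)$ is finitely presented. The annihilator of any of its elements is the kernel of a map $A \to H_{i}(\by;A)$, and so is finitely generated.

\section{Systems of parameters of $F$-coherent rings}

We begin with the two estimates. Neither requires coherence.

\begin{Lemma}[Upper bound]
\label{upper}
Let $\bx$ be a system of parameters of $R$, let $M$ be a finitely generated $R$-module, and let $i \ge 0$. Then
$$
h_{i}(M):=\ell\big(H_{i}(\bx^{q};M)\big)=O(q^{d-i}) \qquad (q \to \infty).
$$
\end{Lemma}

\begin{proof}
We use descending induction on $i$, for all $M$ at once. The homology vanishes for $i>d$, so let $i \le d$. Let $T$ be the largest submodule of $M$ of finite length and put $N=M/T$. As $\fm$ is not associated to $N$, prime avoidance gives $t \in (\bx)$ which is a non-zero divisor on $N$. The element $t^{q} \in (\bx^{q})$ kills $H_{i}(\bx^{q};N)$, so the connecting map
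$$
H_{i+1}(\bx^{q};N/t^{q}N) \longrightarrow H_{i}(\bx^{q};N)
$$
is surjective. The powers of $t$ filter $N/t^{q}N$ by $q$ copies of $N/tN$. Therefore
$$
h_{i}(M) \le h_{i}(T)+h_{i}(N) \le \binom{d}{i}\ell(T)+q \cdot h_{i+1}(N/tN).
$$
Neither $T$ nor $N/tN$ depends on $q$, so the right side is $O(q^{d-i})$ by induction.
\end{proof}

\begin{Lemma}[Lower bound]
\label{lower}
Let $R$ be reduced and let $\fa$ be an ideal of $R$ contained in $\fm^{[q]}R^{\infty}$. Then $\ell(R/\fa) \ge q^{d}$.
\end{Lemma}

\begin{proof}
We may assume that $L=\ell(R/\fa)$ is finite. Take a chain of ideals $\fa=\fa_{0} \subset \cdots \subset \fa_{L}=R$ with simple factors. Each $\fa_{k+1}^{[Q]}/\fa_{k}^{[Q]}$ is cyclic and killed by $\fm^{[Q]}$. Also $\fa^{[Q]} \subseteq \fm^{[qQ]}$ for all large $Q$, since expressing the generators of $\fa$ in terms of $\fm^{[q]}$ takes only finitely many coefficients from $R^{\infty}$. Hence, for all large $Q$,
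$$
\ell(R/\fm^{[qQ]}) \le \ell(R/\fa^{[Q]}) \le L \cdot \ell(R/\fm^{[Q]}).
$$
Fixing a large $Q$ and iterating, we obtain
$$
\varepsilon q^{nd} \le \ell(R/\fm^{q^{n}}) \le \ell(R/\fm^{[q^{n}Q]}) \le L^{n} \cdot \ell(R/\fm^{[Q]})
$$
for every $n \ge 1$. This forces $L \ge q^{d}$.
\end{proof}

\begin{Theorem}
\label{main}
Let $(R,\fm)$ be a Noetherian local ring of characteristic $p>0$ such that $R^{\infty}$ is coherent. Then each system of parameters $\bx=x_{1},\ldots,x_{d}$ of $R$ is an $R^{\infty}$-regular sequence.
\end{Theorem}

\begin{proof}
Passing to $R_{\mathrm{red}}$, we may assume that $R$ is a subring of $A=R^{\infty}$. We first show that $H_{1}(\bx;A)=0$.

Suppose that $z \in A^{\oplus d}$ is a cycle with non-zero class. The annihilator $J$ of this class is a proper ideal, finitely generated by coherence. The automorphism $a \mapsto a^{q}$ of $A$ carries $K(\bx;A)$ onto $K(\bx^{q};A)$, so $z^{q}$ is a cycle whose class in $H_{1}(\bx^{q};A)$ has annihilator $J^{[q]}$. Choose $s$ so that the $s$-th powers of the entries of $z$ and of the generators of $J$ lie in $R$. Replacing $\bx,z,J$ by $\bx^{s},z^{s},J^{[s]}$, we may assume that
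$$
z \in R^{\oplus d} \qquad \text{and} \qquad J \subseteq \fm A.
$$
Now $z^{q}$ is a cycle of $K(\bx^{q};R)$. Let $\fa_{q} \subseteq R$ be the annihilator of its class in $H_{1}(\bx^{q};R)$. A boundary over $R$ is a boundary over $A$, so $\fa_{q} \subseteq J^{[q]} \subseteq \fm^{[q]}A$. Lemmas~\ref{lower} and~\ref{upper} give
$$
q^{d} \le \ell(R/\fa_{q}) \le \ell\big(H_{1}(\bx^{q};R)\big)=O(q^{d-1}),
$$
which is absurd for large $q$. Thus $H_{1}(\bx;A)=0$ for every system of parameters $\bx$.

We finish with the usual Nakayama argument (compare \cite{As1}, Section 2). Put $E_{i}=H_{1}(x_{1},\ldots,x_{i};A)$ and $A_{i}=A/(x_{1},\ldots,x_{i})A$. For $1 \le i \le d$ there is an exact sequence
$$
E_{i-1} \xrightarrow{\pm x_{i}} E_{i-1} \longrightarrow E_{i} \longrightarrow A_{i-1} \xrightarrow{\pm x_{i}} A_{i-1}.
$$
If $E_{i}=0$, then $x_{i}$ is a non-zero divisor on $A_{i-1}$, and the finitely generated $A$-module $E_{i-1}$ vanishes by Nakayama's lemma. Starting from $E_{d}=0$, we get this for every $i$. Since $A_{d} \ne 0$, the sequence $\bx$ is $A$-regular.
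\end{proof}

\begin{Remark}
In the proof that $H_{1}(\bx;R^{\infty})=0$, coherence served only to obtain $J^{[s]} \subseteq \fm R^{\infty}$ for some $s$. So for an arbitrary Noetherian local ring $R$ of characteristic $p$, the annihilator of a non-zero element of $H_{1}(\bx;R^{\infty})$ lies in no finitely generated proper ideal of $R^{\infty}$.
\end{Remark}

Recall that $R$ is \textit{$F$-injective} when Frobenius acts injectively on every $H^{k}_{\fm}(R)$. Shimomoto's deduction of the next result (\cite{Sh}, Corollary 3.15) now applies without a Gorenstein presentation.

\begin{Corollary}
An $F$-coherent, $F$-injective Noetherian local ring is Cohen-Macaulay.
\end{Corollary}

\begin{proof}
The module $H^{k}_{\fm}(R)$ embeds in its direct limit along Frobenius, which is $H^{k}_{\fm}(R^{\infty})$. By Theorem~\ref{main}, this limit is zero for $k<d$.
\end{proof}

\end{document}
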